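\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,a4}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spe}{\operatorname{sp}}

\title[Finiteness over finitely generated fields]{On Deligne's finiteness theorem over finitely generated fields of positive characteristic}
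\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a geometrically connected, geometrically unibranch scheme of finite type over a finitely generated field of characteristic $p>0$. We prove that, up to twist, only finitely many geometrically irreducible $\bar\Q_\ell$-lisse sheaves of given rank become tame on a given finite \'etale cover and have bounded level, where the level measures $p$-torsion in the monodromy. The bound on the level is automatic over a finite field, which gives back Esnault's theorem. It is also automatic for prosolvable monodromy, and for coefficients in a subfield $E$ with ${\rm Gal}(\bar\Q_\ell/E)\cong\Z_p$ described below. We do not know whether it can always be dropped. The main step extends Grothendieck's specialization theorem, over a dense open subset of the base, to Galois groups with Sylow $p$-subgroups of bounded order.
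\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ with algebraic closure $\bar k$, let $\ell\neq p$ be a prime, and let $X$ be a geometrically connected, geometrically unibranch scheme of finite type over $k$. A $\bar\Q_\ell$-lisse sheaf $\sV$ of rank $r$ on $X$ comes from a continuous representation $\rho:\pi_1(X)\to GL(r,\sO)$, where $\sO$ is the ring of integers of a finite extension of $\Q_\ell$. We write $\Gamma(\sV)=\rho(\pi_1(X_{\bar k}))$ for its geometric monodromy group. Let $\alpha:X'\to X$ be a finite \'etale cover. Following Drinfeld \cite{Dri12}, the ramification of $\sV$ is \emph{bounded by $\alpha$} if $\sV$ is tame on every smooth curve over $\bar k$ which maps to $X'$.

\begin{definition}
We denote by $\sS(X,r,\alpha)$ the set of geometrically irreducible $\bar\Q_\ell$-lisse sheaves of rank $r$ with ramification bounded by $\alpha$, taken up to isomorphism and up to twist by characters of the Galois group of $k$.
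\end{definition}

Suppose first that $k$ is finite. On a curve, finiteness of this set follows from Lafforgue's work \cite{Laf02}. Deligne extended it to smooth $X$, with the ramification bounded by a divisor \cite[Thm.1.1]{EK12}. Esnault then proved the following \cite{Esn17}.

\begin{thm}[Esnault]\label{thm:esnault}
If $k$ is finite, then $\sS(X,r,\alpha)$ is finite.
\end{thm}

Her statement concerns all irreducible sheaves. Over a finite field these are induced from geometrically irreducible ones on constant extensions of degree at most $r$, so the two forms are equivalent. Later extensions cover overconvergent $F$-isocrystals \cite{AE19} and perverse sheaves, with bounds uniform in families and in $\ell$ \cite{HT25}. They all keep $k$ finite.

\medskip

It is natural to ask whether Theorem~\ref{thm:esnault} holds for every finitely generated $k$. In rank one this is due to Katz and Lang \cite{KL81}. In higher rank, Litt proved finiteness when the coefficients lie in a fixed \emph{finite} extension of $\Q_\ell$, even allowing all finite extensions of $k$ at once \cite[Cor.1.1.5]{Lit21}. To go further one would like to specialize all the sheaves to a single finite field. The difficulty is that specialization of tame fundamental groups has a kernel. For a non-isotrivial family of hyperbolic curves, this kernel is non-trivial at every closed point \cite{Tam04}. We show that one closed point nevertheless serves for all sheaves of bounded level, in the following sense.

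\begin{definition}\label{defn:level}
Let $m\ge1$. We say that $\sV$ has \emph{level at most $m$} if at least one of the following holds.
\begin{enumerate}
\item[(a)] For every smooth connected curve $C$ over $\bar k$ mapping to $X$, and every valuation of $\bar k(C)$, the image under $\rho$ of its inertia group has no element of order $p^{m+1}$.
\item[(b)] No non-abelian composition factor of a finite continuous quotient of $\Gamma(\sV)$ has an element of order $p^{m+1}$.
\end{enumerate}
The classes of level at most $m$ form a subset $\sS_m(X,r,\alpha)\subset\sS(X,r,\alpha)$.
\end{definition}

The valuations in (a) have arbitrary rank and need not be trivial on $\bar k$. Every sheaf has finite level, since the Sylow $p$-subgroups of $GL(r,\sO)$ are finite. Our main result is

\begin{thm}\label{thm:main}
Let $k$ be a finitely generated field of characteristic $p>0$, let $X$ be a geometrically connected, geometrically unibranch scheme of finite type over $k$, and let $\alpha:X'\to X$ be a finite \'etale cover. For all $r$ and $m$, the set $\sS_m(X,r,\alpha)$ is finite, and its cardinality is bounded independently of $\ell$.
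\end{thm}

If $k$ is finite, the non-trivial valuations of $\bar k(C)$ are the points of the smooth compactification of $C$. Their wild inertia groups act through groups of order at most $\deg\alpha$, so (a) holds as soon as $p^m\ge\deg\alpha$. Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:esnault}. Condition (b) yields the next statement, in which the level does not appear.

\begin{cor}\label{cor:E}
Let $k,X,\alpha,r$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] Only finitely many classes in $\sS(X,r,\alpha)$ have prosolvable $\Gamma(\sV)$.
\item[(ii)] Let $E\subset\bar\Q_\ell$ be an extension of $\Q_\ell$, finite or not, whose residue field does not contain the $\Z_p$-extension of $\F_\ell$. Only finitely many classes in $\sS(X,r,\alpha)$ have $\Gamma(\sV)$ conjugate to a subgroup of $GL(r,E)$.
\end{enumerate}
\end{cor}

Part (i) includes rank one. In (ii) one may take for $E$ the fixed field of the pro-$p$ part of a Frobenius lift, or any finite extension of it. Then ${\rm Gal}(\bar\Q_\ell/E)\cong\Z_p$. We have not been able to prove finiteness of the whole of $\sS(X,r,\alpha)$; see Section~\ref{ss:level}.

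\medskip

The proof rests on a geometric theorem in which no rank occurs. Let $S$ be an integral scheme of finite type over $\F_p$. Let $\bar\sC\to S$ be a smooth projective curve with geometrically connected fibres of genus $g$, and let $\sC$ be the complement of disjoint sections $x_1,\dots,x_n$. Let $R=\kappa[[t]]$, with $\kappa$ algebraically closed, and let $K$ be its fraction field. A morphism $\Spec R\to S$ gives a surjection
$$\spe:\pi_1^t(\sC_{\bar K})\to\pi_1^t(\sC_\kappa)$$
of tame fundamental groups \cite[XIII, \S2]{SGA1}. A finite quotient $G$ of $\pi_1^t(\sC_{\bar K})$ has \emph{good reduction} if it factors through $\spe$. The \emph{$R$-inertia groups} of $G$ are the inertia groups in $G$ of those valuations of the function field of $\sC_{\bar K}$ which are non-negative on $R$.

\begin{thm}\label{thm:sp}
For every natural number $B$ there is a dense open subset $U\subset S$ with the following property. Let $\Spec R\to U$ be a morphism as above, and let $G$ be a finite quotient of $\pi_1^t(\sC_{\bar K})$. If all $p$-subgroups of the $R$-inertia groups of $G$ have order at most $B$, then $G$ has good reduction. In particular this holds if the Sylow $p$-subgroups of $G$ have order at most $B$.
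\end{thm}

Grothendieck's specialization theorem is the case of groups of order prime to $p$, where $U=S$ works. The content of Theorem~\ref{thm:sp} is that $U$ does not depend on $G$, whose order is unbounded.

\medskip

We first kill the wild part of the reduction by a cover of bounded degree and genus. This step is modelled on Raynaud's auxiliary cover and vanishing cycles formula \cite{Ray99}. Covers of bounded degree are used to a similar end in \cite{ES20}. Our auxiliary covers move in a family of finite type. Over a general point of $S$ we can therefore exchange the given one for a cover of a \emph{constant} curve with the same stable reduction. The $G$-cover follows along, and on a constant curve a tame cover has good reduction. The passage from $X$ to a curve is Esnault's \cite{Esn17}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section we admit Theorem~\ref{thm:sp}. We use the following facts from \cite[XIII]{SGA1}. The tame fundamental group of a smooth curve does not change under extension of the algebraically closed ground field. Call \emph{Gauss valuation} the valuation defined by the special fibre of $\bar\sC_R$. By purity, $G$ has good reduction if and only if the inertia group of the Gauss valuation becomes trivial over a finite extension of $K$. In that case the cover extends to a cover of the proper model $\bar\sC_R$ which is \'etale over $\sC_R$ and of Kummer type along the $x_i$. So all its $R$-inertia groups have order prime to $p$.

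\medskip

We may assume $\dim X>0$. As $X$ is geometrically unibranch, $X_{\bar k}$ is irreducible, and the Galois group of its function field surjects onto $\pi_1(X_{\bar k})$. By \cite[Thm.4.1]{dJ96} there is a smooth connected variety $Y$ over $\bar k$, generically finite and dominant over a component of $X'_{\bar k}$, which is the complement of a strict normal crossings divisor in a smooth projective variety. The image of $\pi_1(Y)$ in $\pi_1(X_{\bar k})$ is open, of index $i$ say. By the tame Lefschetz theorem \cite[Thm.1.1 (a)]{EKin16}, there is a smooth connected curve $C\subset Y$ such that $\pi_1^t(C)\to\pi_1^t(Y)$ is surjective.

Let $\sV$ represent a class in $\sS(X,r,\alpha)$. Its pullback to $Y$ is tame and semisimple. Hence its pullback $\sV_C$ to $C$ is tame and semisimple, and determines the pullback to $Y$. By Frobenius reciprocity, $\sV_C$ leaves at most $i$ possibilities for the irreducible sheaf $\sV|_{X_{\bar k}}$. By Schur's lemma, the latter determines $\sV$ up to twist. It is therefore enough to bound the number of the $\sV_C$.

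\medskip

The curve $C$, its smooth compactification, its points at infinity and the map $C\to X$ are defined over a finite extension $k'$ of $k$. Spread $C$ out to a curve $\sC\subset\bar\sC$ over a smooth integral $\F_p$-scheme $S$ with function field $k'$. Let $U$ be given by Theorem~\ref{thm:sp} for
$$B=p^{mr}\,r!,$$
and fix a closed point $s\in U$, with residue field $\F_q$. None of these choices depends on $\ell$.

A regular system of parameters of $\sO_{S,s}$ is a transcendence basis of $k'$. Sending it to algebraically independent elements of $t\F_q[[t]]$ gives an injective local homomorphism $\sO_{S,s}\to\F_q[[t]]$. Put $R=\bar\F_q[[t]]$, and extend $k'\to K$ to $\bar k\to\bar K$. We obtain a surjection
$$\spe:\pi_1^t(C)=\pi_1^t(\sC_{\bar K})\to\pi_1^t(\sC_{\bar s}),$$
which is compatible with the outer actions of the Galois groups of $\F_q((t))$ and of $\F_q$.

\begin{prop}\label{prop:factor}
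If $\sV$ has level at most $m$, then the representation defining $\sV_C$ factors through $\spe$.
\end{prop}

\begin{proof}
Suppose not. Among the finite continuous quotients of $\rho(\pi_1(C))$ without good reduction, choose $G$ of smallest order. Let $P$ be a $p$-subgroup of an $R$-inertia group of $G$. We claim that $p^m$ kills $P$.

In case (a) this holds because the inertia group of a valuation of $\bar K(C)$ maps into the inertia group of its restriction to $\bar k(C)$.

In case (b), let $M$ be a minimal normal subgroup of $G$. Then $G/M$ has good reduction, so its $R$-inertia groups have order prime to $p$. Hence $P\subset M$. The group $M$ is a product of copies of a simple group. If this simple group is cyclic, then $p$ kills $P$. Otherwise it is a subquotient of a non-abelian composition factor of a finite quotient of $\Gamma(\sV)$, and the claim follows from (b).

Now $P$ is a subquotient of a finite $p$-subgroup of $GL(r,\bar\Q_\ell)$, and such a group is conjugate to a group of monomial matrices. So $P$ has an abelian subgroup of index at most $r!$ which is generated by $r$ elements. It follows that $|P|\le B$. By Theorem~\ref{thm:sp}, $G$ has good reduction, a contradiction.
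\end{proof}

Thus $\sV_C$ comes from a tame semisimple sheaf of rank $r$ on $\sC_{\bar s}$. Since $\sV_C$ is defined over $k'$, the isomorphism class of this sheaf is fixed by the Frobenius of $\F_q$. Each irreducible summand is then fixed by the Frobenius of $\F_{q^{r!}}$. So it descends to a Weil sheaf on $\sC_s\otimes\F_{q^{r!}}$, which after a twist is lisse \cite[1.3.14]{Del80}. By Lafforgue's theorem there are finitely many such summands, and their number is bounded independently of $\ell$ (see also \cite[\S1]{HT25}). This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:E}]
In (i), condition (b) is empty. In (ii), $\Gamma(\sV)$ is conjugate to a subgroup of $GL(r,\sO_{E'})$ for a finite subextension $E'$ of $E$. The residue field of $E'$ is $\F_{\ell^f}$, with $v_p(f)$ bounded in terms of $E$. We have
$$v_p(\ell^{N}-1)\le v_p(\ell^{2(p-1)}-1)+v_p(N)\qquad (N\ge1).$$
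So the $p$-part of the order of $GL(r,\F_{\ell^f})$ is bounded. The kernel of reduction is pro-$\ell$, hence (b) holds with $m$ depending only on $p$, $E$ and $r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sp}}\label{sec:sp}

We may shrink $S$ and replace it by a finite cover. Since good reduction is a condition on the Gauss valuation alone, we may also add sections. So we assume that $S$ is affine and $n\ge3$.

In this section \emph{bounded} means bounded in terms of $g$, $n$ and $B$. We replace $K$ by finite extensions without further mention; the valuation ring keeps the form $\kappa[[t]]$. A \emph{cover} is a finite, generically \'etale morphism of smooth projective curves. A \emph{$G$-cover} is a cover with an action of $G$ which is generically a $G$-torsor. It is \emph{Galois} if its source is geometrically connected.

\subsection{Stable models}
Let $Z\to\bar\sC_K$ be a Galois cover with group $G$, for the moment not necessarily tame. Mark $Z$ by all points above the $x_i$ and above the branch points. The group $G$ acts on the stable marked model $\sZ$ over $R$ and on its special fibre $\bar Z$. Let $Z_v$ run through the normalizations of the components of $\bar Z$. Let $G_v$ be the stabilizer of $Z_v$, and $I_v\subset G_v$ the kernel of its action on $Z_v$. A point of $Z_v$ is \emph{special} if it lies above a node or a marked point.

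\begin{lem}\label{lem:stable}
\begin{enumerate}
\item[(i)] No element of $G$ exchanges the two branches at a node. The group $I_v$ is a $p$-group, and it is the stabilizer of every non-special point of $Z_v$.
\item[(ii)] The set of components lying above the Gauss valuation is determined by $\bar Z$, the action of $G$, and the marked points above $x_1,x_2,x_3$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\gamma\in G$ fix a point $z$. Suppose either that $z$ is a node whose branches $\gamma$ exchanges, or that $z$ is a non-special point of $Z_v$ and $\gamma\notin I_v$. Write $\hat\sO_{\sZ,z}$ as $R[[u,u']]/(uu'-a)$ or $R[[u]]$. Then $\gamma(u)-u$ is a non-unit which vanishes identically on no branch of $\bar Z$. So it has a zero on the generic fibre. This zero is a fixed point of $\gamma$, hence a marked point, and it specializes to $z$. That is impossible.

If $\gamma\in I_v$ has order prime to $p$, averaging a parameter $u$ at a smooth point gives a $\gamma$-invariant parameter. So $\gamma=1$.

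(ii) The quotient $\sZ/G$ is semistable, and the images of smooth points are smooth \cite[Prop.10.3.48]{Liu02}. In particular the $x_i$ specialize to distinct smooth points of it. Hence $\sZ/G$ dominates the stable marked model $\bar\sC_R$, and its special fibre is $\bar\sC_\kappa$ with trees of projective lines attached. The component $\bar\sC_\kappa$ is the only one on which $x_1,x_2,x_3$ retract to three distinct points. This can be read off from the topological space $|\bar Z|/G$.
\end{proof}

From now on $Z$ is the cover defined by a quotient $G$ satisfying the hypothesis of Theorem~\ref{thm:sp}. The morphism $\Spec R\to S$ is still arbitrary.

\medskip

Let $z\in Z_v$ be special. Its stabilizer $G_z$ is the inertia group of the rank two valuation defined by $(Z_v,z)$, so it is an $R$-inertia group. The kernel $P_z$ of its action on the tangent line at $z$ is a $p$-group containing $I_v$, and $G_z/P_z$ is cyclic of order prime to $p$. Every $Z_v$ has a special point, so $|I_v|\le|P_z|\le B$.

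Let $N_z$ be the prime-to-$p$ part of the centre of $G_z$. It contains the centralizer of $P_z$ in a cyclic complement of $P_z$. Therefore
\begin{equation}\label{eq:index}
[G_z:N_z]\le B\cdot B!.
\end{equation}
By Lemma~\ref{lem:stable}, the two branches at a node have the same $G_z$, hence the same $N_z$.

Put $C_v=Z_v/G_v$, let $g_v$ be its genus, and let $\Sigma_v\subset C_v$ be the image of the set of special points. For $z$ above $x\in\Sigma_v$, let $F_x\subset F_z$ be the completed function fields, and let $L_x\subset F_z$ be the fixed field of $N_z$. The extension $L_x/F_x$ is Galois, of bounded degree by \eqref{eq:index}.

\begin{lem}\label{lem:bounded}
The number of $G$-orbits of components of $\bar Z$ is bounded. So are $g_v$, $|\Sigma_v|$ and the different exponents of the $L_x/F_x$.
\end{lem}

\begin{proof}
For a totally ramified extension of degree $e$ and different exponent $\delta$, put $\sigma=(\delta-e+1)/e\ge0$. As $F_z/L_x$ is tame, transitivity of the different shows that $F_z/F_x$ and $L_x/F_x$ have the same invariant $\sigma_x$. So $\sigma_x$ has bounded denominator. Set
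$$d_v=2g_v-2+\sum_{x\in\Sigma_v}(1+\sigma_x).$$
By Lemma~\ref{lem:stable}, $Z_v\to C_v$ is \'etale outside $\Sigma_v$. The Hurwitz formula gives
$$2g(Z_v)-2+\#\{\text{special points of }Z_v\}=|G_v/I_v|\,d_v.$$
The left side is positive by stability. Its sum over all components is the degree of the log canonical bundle of $Z$. Since $Z$ is tame, this degree is $|G|(2g-2+n)$. Summing over one $v$ in each orbit, we get
$$\sum_v \frac{d_v}{|I_v|}=2g-2+n.$$
The $d_v$ are positive with bounded denominators, and $|I_v|\le B$. Hence the number of terms and each $d_v$ are bounded. This bounds $g_v$, $|\Sigma_v|$ and $\sigma_x$.
\end{proof}

\subsection{An auxiliary cover}
We need the following well-known fact.

\begin{lem}\label{lem:cd}
Let $D$ be a smooth connected curve over $\kappa$, and let $Q'\to Q$ be a surjection of finite groups whose kernel is a $p$-group. Then every continuous homomorphism $\pi_1^t(D)\to Q$ lifts to $Q'$.
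\end{lem}

\begin{proof}
Open subgroups of $\pi_1^t(D)$ are again tame fundamental groups of curves. By \cite[I, \S\S3--4]{Ser94} it is thus enough to prove $H^2(\pi_1^t(D),\Z/p)=0$. A class in this group is inflated from the group $\Delta$ of a tame Galois cover $\bar D'\to\bar D$ of the compactification. So it comes from $H^2(\pi_1([\bar D'/\Delta]),\Z/p)$, which injects into $H^2([\bar D'/\Delta],\Z/p)$. The stabilizers have order prime to $p$, so the last group is $H^2(\bar D,\Z/p)$. This vanishes by Artin--Schreier theory.
\end{proof}

\begin{lem}\label{lem:component}
There is a $G_v$-equivariant cover $T_v\to Z_v$ of bounded degree, \'etale above the special points, such that:
\begin{enumerate}
\item[(i)] a point above a special point $z$ has stabilizer $N_z$, and all other points have trivial stabilizer;
\item[(ii)] $T_v/G_v$ is connected of bounded genus.
\end{enumerate}
\end{lem}

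\begin{proof}
Let $d$ be a bounded common multiple of the degrees $[L_x:F_x]$. For $x\in\Sigma_v$, take the minimal polynomial of a uniformizer of $L_x$. Let $f_x$ be the product of $d/[L_x:F_x]$ translates of it by distinct elements of $\kappa$. Then $f_x$ is monic of degree $d$ and defines a product of copies of $L_x$. By Lemma~\ref{lem:bounded} its discriminant has bounded valuation. By the lemmas of Hensel and Krasner, every monic polynomial of degree $d$ congruent to $f_x$ to a certain bounded order defines the same $F_x$-algebra.

By Riemann--Roch there is a monic polynomial over $\kappa(C_v)$ satisfying all these congruences, whose coefficients have poles of bounded order at one auxiliary point and nowhere else. Its discriminant is a non-zero function of bounded degree. An irreducible factor therefore defines a connected cover $C'_v\to C_v$ of bounded degree and genus, all of whose completions above $x\in\Sigma_v$ are isomorphic to $L_x$.

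Let $Z'_v$ be the normalization of $Z_v\times_{C_v}C'_v$. Then $Z'_v\to Z_v$ is \'etale above the special points, and $Z'_v\to C'_v$ is a tame $G_v/I_v$-cover. Its stabilizers are $N_zI_v/I_v$ above a special point $z$, and trivial elsewhere. By Lemma~\ref{lem:cd} there is a tame $G_v$-cover $T_v\to C'_v$ with $T_v/I_v=Z'_v$.

The stabilizers on $T_v$ have order prime to $p$. So $I_v$ acts freely, and $T_v\to Z'_v$ is \'etale of degree $|I_v|$. Moreover each stabilizer maps isomorphically onto the corresponding stabilizer on $Z'_v$. As $N_zI_v=N_z\times I_v$, this proves (i). Finally $T_v/G_v=C'_v$.
\end{proof}

\begin{prop}\label{prop:aux}
There is a Galois cover $Y\to\bar\sC_K$ of bounded degree and genus with the following property. The pullback of $Z$ to $Y$ has inertia groups of order prime to $p$ at all valuations of $K(Y)$ which are non-negative on $R$.
\end{prop}

The cover $Y$ may be wild, and it may have branch points other than the $x_i$.

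\begin{proof}
Choose $T_v$ for one $v$ in each orbit. Replace each $T_v$ by a disjoint union of copies, so that all have the same bounded degree $N$, and transport them to the other components by $G$. The fibres above the two branches at a node are free $G_z/N_z$-sets with $N$ elements, so they are isomorphic $G_z$-sets. Choose an isomorphism for one node in each orbit, transport it by $G$, and glue.

We obtain a nodal curve $\bar T$ with a finite flat $G$-equivariant map $\bar T\to\bar Z$ of degree $N$. All stabilizers on $\bar T$ have order prime to $p$. The map is \'etale outside a finite $G$-stable set $\Lambda\subset\bar Z$ of non-special points, and $G$ acts freely on the points above $\Lambda$.

We lift this map to $\sZ$. Outside $\Lambda$ it lifts uniquely, hence equivariantly, to an \'etale cover modulo every power of $t$. If $w$ lies above $z\in\Lambda$, then $\hat\sO_{\bar T,w}$ is defined over $\hat\sO_{\bar Z,z}$ by one monic polynomial. For one $w$ in each orbit, lift this polynomial to $\hat\sO_{\sZ,z}$. Then transport the resulting algebra by $G$, which is possible as the orbit is free.

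Modulo $t^j$, the two kinds of lifts are \'etale over the punctured formal neighbourhood of $z$, so they are canonically isomorphic there. Formal glueing \cite[Tag 05ES]{Stacks} and Grothendieck's existence theorem give a finite flat $G$-equivariant map $\sT\to\sZ$ with special fibre $\bar T\to\bar Z$. It is \'etale at the nodes and at the generic points of $\bar T$. Hence $\sT_K$ is smooth and generically \'etale over $Z$.

Put $Y_0=\sT_K/G$. This is a cover of $\bar\sC_K$ of degree $N$, and the $G$-cover $\sT_K\to Y_0$ is the normalized pullback of $Z$. A valuation which is non-negative on $R$ has a centre on the proper scheme $\sT$. Its inertia group fixes a closed point in the closure of this centre, so it has order prime to $p$.

As the stabilizers have order prime to $p$, the special fibre of $\sT/G$ is $\bar T/G$. By Lemmas~\ref{lem:bounded} and~\ref{lem:component}, this nodal curve has a bounded number of nodes and of components, and its components have bounded genus. So $\chi(Y_0,\sO)$ is bounded. Since $Y_0$ has at most $N$ components, each has bounded genus. Let $Y$ be the Galois closure of one of them. Its degree is at most $N!$, and its genus is bounded by Castelnuovo's inequality. Inertia groups can only shrink under pullback to $Y$.
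\end{proof}

\subsection{Admissible covers}\label{ss:adm}
Let $A$ be the group of $Y$. Mark $Y$ by all points above the $x_i$ and above its branch points. Let $\sY$ be its stable marked model, with special fibre $\bar Y$. Let $W$ be the normalization of $Y\times_{\bar\sC_K}Z$, and let $\sW$ be the normalization of $\sY$ in $W$, with special fibre $\bar W$. The group $A\times G$ acts on $\sW$, and $W/A=Z$.

By Proposition~\ref{prop:aux} and Abhyankar's lemma, we may assume that $\sW\to\sY$ is \'etale at the generic points of $\bar W$. By purity it is then \'etale away from the nodes and the marked sections. Along the marked sections it is of Kummer type. At a node, the punctured spectrum of $R[[u,u']]/(uu'-t^j)$ is the quotient by $\mu_j$ of the punctured spectrum of $\kappa[[u^{1/j},u'^{1/j}]]$, which is simply connected. So above a node $e$ the cover is obtained by extracting $d_e$-th roots of $u$ and $u'$, for some $d_e$ prime to $p$. In other words, $\sW\to\sY$ is a tame admissible $G$-cover.

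We recall the deformation theory of such covers (\cite{Wew99}; see also \cite[\S3]{ACV03}, \cite[\S1]{Ols07}). It only involves the tame stack $[\bar W/G]$, so $p$ may divide $|G|$. Let $D_Y$ be the universal deformation ring over $\kappa$ of the marked curve $\bar Y$, and let $\theta_e\in D_Y$ be a parameter smoothing the node $e$. Then the universal deformation ring of the admissible $G$-cover $\bar W\to\bar Y$ is
\begin{equation}\label{eq:def}
D_W=D_Y[\tau_e]_e\big/(\tau_e^{d_e}-\theta_e)_e ,
\end{equation}
where $\tau_e=0$ is the locus on which the nodes above $e$ persist.

\begin{lem}\label{lem:move}
Let $\sY'$ be another $A$-equivariant deformation of the marked curve $\bar Y$, over $R'=\kappa[[t']]$, with smooth generic fibre. After a finite extension of $R'$, there is an $A$-equivariant admissible $G$-cover $\sW'\to\sY'$ whose special fibre is $\bar W\to\bar Y$, with the given action of $A\times G$.
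\end{lem}

\begin{proof}
The group $A$ acts compatibly on $D_Y$ and $D_W$. There are no infinitesimal automorphisms, so the $A$-equivariant deformations are the $A$-invariant points of these rings. For $a\in A$ we have $a(\tau_e)=u_{a,e}\tau_{ae}$, with $u_{a,e}$ a unit of $D_W$. The point of $D_W$ defined by $\sW$ is invariant, and $\tau_e$ does not vanish at it. So if $ae=e$, then $u_{a,e}$ takes the value $1$ at this point, and hence has residue $1$.

The curve $\sY'$ defines an invariant point $D_Y\to R'$ at which no $\theta_e$ vanishes. The group $A$ acts $R'$-linearly on the finite free local $R'$-algebra $D'=D_W\otimes_{D_Y}R'$. Applying $a$ to the equation $\tau_e^{d_e}=\theta_e$ gives $u_{a,e}^{d_e}\theta_{ae}=\theta_e$ in $D'$. Thus $u_{a,e}^{d_e}$ is a unit of $R'$. As $d_e$ is prime to $p$, Hensel's lemma shows that the image of $u_{a,e}$ in $D'$ lies in $R'$, and that it equals $1$ when $ae=e$.

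Let $e$ run through representatives of the orbits of nodes, with stabilizers $A_e$. By \eqref{eq:def} and the previous paragraph, $D'$ is presented by the generators $a(\tau_e)$, for $a\in A/A_e$, and the relations $a(\tau_e)^{d_e}=\theta_e$. The group $A$ permutes these generators. For each representative $e$, send all the $a(\tau_e)$ to one $d_e$-th root of $\theta_e$, taken in a finite extension of $R'$. This is an invariant point of $D'$, and it defines $\sW'$.
\end{proof}

\subsection{The open subset $U$}
Consider all Galois covers of geometric fibres of $\bar\sC\to S$ whose degree and genus satisfy the bounds of Proposition~\ref{prop:aux}. Mark them as in Section~\ref{ss:adm}, with the marked points numbered. By the Hurwitz formula, the number of marked points is bounded.

Embed these curves by the third power of the log canonical bundle. The curves, the graphs of the covering maps and the graphs of the automorphisms are then parametrized by finitely many Hilbert schemes, on which the conditions defining such a marked cover are constructible. After stratifying, we obtain finitely many integral affine $S$-schemes $H$ of finite type. Each carries a family of marked Galois covers with a fixed group $A$, and every cover under consideration is a geometric fibre of one of these families. We may assume that on each $H$ the set of markings above each $x_i$ is constant.

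The stack of stable marked curves admits a finite surjection from a projective scheme \cite[2.24]{dJ96}. So, after replacing $H$ by a finite cover, we may assume that $H$ is dense and open in a normal integral scheme $\bar H$, proper over $S$, over which the family extends as a stable marked curve. The action of $A$ extends too, because $\bar H$ is normal and the Isom schemes of stable marked curves are finite.

The set of $s\in S$ such that $H_s$ is dense in $\bar H_s$ is constructible \cite[9.5.3]{EGA4}, and it contains the generic point. Here the fibres may be empty. We choose a dense open subset $U\subset S$ such that
\begin{equation}\label{eq:dense}
H_s\text{ is dense in }\bar H_s\quad\text{for all }s\in U\text{ and all }H.
\end{equation}
It depends only on $\sC\to S$ and $B$.

\subsection{End of the proof}
Assume now that $\Spec R$ maps to $U$, and let $\bar s\in U(\kappa)$ be the image of the closed point. The cover $Y$ defines a $K$-point of some $H$. This extends to an $R$-point of $\bar H$, along which the stable curve pulls back to $\sY$. Let $y\in\bar H_{\bar s}(\kappa)$ be its specialization.

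By \eqref{eq:dense} there is a $\kappa$-morphism $\Spec R'\to\bar H_{\bar s}$, with $R'=\kappa[[t']]$, which sends the closed point to $y$ and the generic point into $H_{\bar s}$. Let $K'$ be the fraction field of $R'$. We obtain an $A$-equivariant deformation $\sY'$ of $\bar Y$ whose generic fibre $Y'$ is a Galois cover of the constant curve $\bar\sC_{\bar s}\otimes_\kappa K'$. Let $\sW'$ be given by Lemma~\ref{lem:move}, with generic fibre $W'$. Then
$$Z'=W'/A\longrightarrow\bar\sC_{\bar s}\otimes_\kappa K'$$
is a $G$-cover. The inertia groups of $Z'$ are the images in $G$ of the inertia groups of $W'$ in $A\times G$, and likewise for $Z$ and $W$. We compare the two covers.

A point of $W'$ which is not above a marked point has trivial stabilizer. The points above marked points specialize injectively to $\bar W$, so they have the same stabilizers as their specializations. These are also the stabilizers of the corresponding points of $W$. Hence $Z'$, like $Z$, is tame and \'etale outside the $x_i$.

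By Lemma~\ref{lem:stable}(ii), the same components of $\bar Y$ lie above the Gauss valuation for $\sY$ and for $\sY'$. Take a component of $\bar W$ above one of them, and let $I\subset A\times G$ be the subgroup fixing it pointwise. The image of $I$ in $G$ is an inertia group of the Gauss valuation, both for $Z$ and for $Z'$. This remains true after any finite extensions of $K$ and $K'$.

Finally, $\pi_1^t(\sC_{\bar s}\otimes_\kappa\bar K')=\pi_1^t(\sC_{\bar s})$. So after a finite extension of $K'$, the cover $Z'$ is the base change of a cover defined over $\kappa$. Such a cover is unramified at the Gauss valuation. Thus $I$ has trivial image in $G$, and $G$ has good reduction. This proves Theorem~\ref{thm:sp}.

\section{Remarks and Comments}

\subsection{The level}\label{ss:level}
By Theorem~\ref{thm:main}, a subset of $\sS(X,r,\alpha)$ is finite if and only if the level is bounded on it. Whether the level is bounded on the whole set remains open. It is bounded when $X$ and $\alpha$ come from a finite field. Indeed, the curve $C$ of Section~\ref{sec:main} can then be chosen constant, so that $\spe$ is bijective and Proposition~\ref{prop:factor} is not needed.

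The case which escapes us is that of simple monodromy factors such as $PSL(2,\F_{\ell^f})$, with $f$ divisible by larger and larger powers of $p$. There the auxiliary covers may have unbounded degree.

\subsection{Covers versus divisors}
Over an infinite field one cannot replace $\alpha$ by a divisor as in Deligne's theorem. The Artin--Schreier sheaves $\sL_\psi(ax)$ on the affine line, for $a\in k^\times$, have rank one, Swan conductor one at infinity, and level at most one. They are pairwise non-isomorphic over $\bar k$. So, of the two ways of bounding ramification compared in \cite{Esn17}, only Drinfeld's gives finiteness beyond finite fields.

\subsection{Dependence on $B$}
In Theorem~\ref{thm:sp} one cannot take $U=S$, as the group $\Z/p$ shows at a point where the $p$-rank drops. Nor can $U$ be independent of $B$. For a non-isotrivial hyperbolic family, Tamagawa's theorem \cite{Tam04} says that no closed point lies in all the open subsets $U$.

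For fixed $B$, on the other hand, every point of $U$ is the specialization of the generic point along a trait. So for each finite group $G$ with Sylow $p$-subgroups of order at most $B$, the number of continuous surjections $\pi_1^t(\sC_{\bar s})\to G$ is the same at all geometric points $\bar s$ of $U$. By noetherian induction, there is a single finite stratification of $S$ on whose strata all these numbers are constant.

\end{document}
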